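# Fractional moments of characteristic polynomials of Wigner matrices, and multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the joint moments $\mathbb E\prod_j|\det(H-E_j)|^{\gamma_j}$ of a real symmetric or complex Hermitian Wigner matrix with those of the Gaussian ensemble. Their ratio is asymptotic to an explicit factor that depends on the entries only through the diagonal variances and the fourth moments. The exponents are arbitrary positive numbers. The result is uniform in the bulk energies $E_j$, which may merge at any rate, and the entries need not be symmetrically or identically distributed. A signed version contains T. Shcherbina's bulk theorem. We also transfer convergence to Gaussian multiplicative chaos from the Gaussian ensembles to Wigner matrices.

## 1. Results

### 1.1 Setting

Fix $\beta\in\{1,2\}$ and constants $(M_q)_{q\ge1}$. Let $\mathcal W_n$ be the class of random real symmetric ($\beta=1$) or Hermitian ($\beta=2$) $n\times n$ matrices $H$ whose entries $h_{ab}$, $a\le b$, are independent and satisfy
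$$\mathbb Eh_{ab}=0,\qquad \mathbb E|\sqrt n\,h_{ab}|^q\le M_q,\qquad \mathbb E|h_{ab}|^2=1/n\quad(a\ne b).$$
For $\beta=2$ we also require $\mathbb Eh_{ab}^2=0$ for $a\neq b$. Let $H^G$ be the GOE or GUE, with diagonal variance $2/(\beta n)$. We take the $M_q$ large enough that $H^G\in\mathcal W_n$. Put
$$\sigma=\sum_a\mathbb Eh_{aa}^2-\frac2\beta,\qquad \kappa=\sum_{a\ne b}\Big(\mathbb E|h_{ab}|^4-\frac{4-\beta}{n^2}\Big).$$
Define polynomials by $T_p(2\cos\vartheta)=\cos p\vartheta$ and $u_p(2\cos\vartheta)=\sin p\vartheta/\sin\vartheta$. For exponents $\gamma_j$ and energies $E_j$, set
$$t_p=\sum_{j=1}^k\gamma_jT_p(E_j),\qquad \Theta=\frac\sigma2\,(t_1^2-t_2)+\frac\kappa4\,(t_2^2-t_4).$$

### 1.2 Previous results

The asymptotics of $\mathbb E\det(E_1-H)\det(E_2-H)$ were found by Götze and Kösters [GK] for $\beta=2$ and by Kösters [Ko] for $\beta=1$. See [BLP] for exact second moments. Shcherbina [S] treated products of $2m$ determinants for $\beta=2$. Her bulk theorem requires all energies to lie within $O(1/n)$ of one point, and the real and imaginary parts of the entries to be i.i.d. and symmetric with $4m$ moments.

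Also known for Wigner matrices are the exponential order of $\mathbb E|\det(H-E)|$ [BBM], the central limit theorem for the log-determinant [TV2, BM], and the leading order of its maximum [BLZ]. These do not give moments up to a factor $1+o(1)$.

For the GUE, precise fractional moments are due to Krasovsky [Kr], and to Keles [Ke] for mesoscopically separated energies. Multiplicative chaos was studied for the GUE in [BWW, CFLW] and for the GOE in [Ki]. Cipolloni and Landon [CL] obtained fractional moments at mesoscopically separated points, and multiplicative chaos, for *non-Hermitian* i.i.d. matrices. I know of no corresponding result for non-Gaussian Wigner matrices.

### 1.3 New results

**Theorem 1.** Fix $k\ge1$, exponents $\gamma_j>0$, numbers $e_j\in\{0,1\}$ and a compact interval $I\subset(-2,2)$. Let
$$\Pi(H)=\prod_{j=1}^k|\det(H-E_j)|^{\gamma_j}\big(\operatorname{sgn}\det(H-E_j)\big)^{e_j}.$$
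Then, uniformly in $H\in\mathcal W_n$ and $(E_1,\dots,E_k)\in I^k$,
$$\mathbb E\,\Pi(H)=e^{\Theta}\,\mathbb E\,\Pi(H^G)+o(1)\,\mathbb E|\Pi(H^G)|.$$
In particular, $\mathbb E|\Pi(H)|=(1+o(1))\,e^\Theta\,\mathbb E|\Pi(H^G)|$.

For example, let $\sqrt nH$ be a uniformly random symmetric $\pm1$ matrix. Then $\mathbb E|\det H|^\gamma\sim e^{-\gamma^2/2}\,\mathbb E|\det H^G|^\gamma$ for every $\gamma>0$. Negative moments are infinite in this example.

For the GUE, where $\Theta=0$, the next formula is proved in [Kr, Ke]. Theorem 1 extends it to $\mathcal W_n$.

**Corollary 2.** Let $\beta=2$ and $\min_{i\neq j}|E_i-E_j|\ge n^{-1+c}$ for a fixed $c>0$. With $\mathsf G$ the Barnes function,
$$\mathbb E|\Pi(H)|\sim e^\Theta\prod_j\frac{\mathsf G(1+\gamma_j/2)^2}{\mathsf G(1+\gamma_j)}\Big(n\sqrt{4-E_j^2}\Big)^{\gamma_j^2/4}e^{n\gamma_j(E_j^2-2)/4}\prod_{i<j}|E_i-E_j|^{-\gamma_i\gamma_j/2}.$$

Say that $H$ has *fixed laws* if the $\sqrt nh_{ab}$, $a<b$, share one law, the $\sqrt nh_{aa}$ share another, and neither law depends on $n$.

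**Corollary 3.** Let $H$ have fixed laws, let $k\ge2$, and let $\Pi=\prod_{j\le k}\det(E_j-H)$. The conclusion of Theorem 1, with all $\gamma_j=1$, holds assuming only $2k$ moments off the diagonal and $k$ moments on it.

*Proof.* $\Pi$ has degree at most $2k$ in each off-diagonal entry and at most $k$ in each diagonal entry. By Tchakaloff's theorem [BT], there are finitely supported laws with the same mixed moments up to these orders. Substituting them changes neither $\mathbb E\Pi$ nor $\Theta$. ∎

For $k=2m$ and $E_j=E+O(1/n)$ we get
$$\Theta=m\Big(\sigma+\frac\kappa2\Big)+m(m-1)\Big(\frac{\sigma E^2}2+\frac{\kappa(E^2-2)^2}4\Big)+o(1).$$
The error term is $o(\mathbb E\det(E-H^G)^{2m})$, by Hölder's inequality and (6.4) below. In [S] one has $\sigma=0$ and $\kappa\to2\kappa_4$, so normalizing by second moments leaves her factor $\exp\{m(m-1)\kappa_4(E^2-2)^2/2\}$ relative to the GUE. Thus Corollary 3 removes her symmetry assumption and the independence of real and imaginary parts, without requiring more moments. It also gives the real symmetric case for every $m$. The Gaussian limits are in [BH, BS].

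For the last result let $\xi_p$ be i.i.d. standard normal variables, and define on $(-2,2)$
$$\mathcal X_{\sigma,\kappa}=\sqrt{\tfrac2\beta+\sigma}\;\xi_1T_1+\sqrt{\tfrac1\beta+\tfrac\kappa2}\;\xi_2T_2+\sum_{p\ge3}\sqrt{\tfrac2{\beta p}}\;\xi_pT_p .$$
For $0<\gamma<\sqrt{2\beta}$, let $\mu_{\sigma,\kappa}=e^{\gamma\mathcal X-\gamma^2\mathbb E\mathcal X^2/2}dx$ be its multiplicative chaos, that is, the limit obtained by truncating the series.

**Theorem 4.** Let $H\in\mathcal W_n$ have fixed laws, and write $\sigma,\kappa$ for the limiting parameters. Put
$$\mu_n^H(dx)=\frac{|\det(H-x)|^\gamma}{\mathbb E|\det(H-x)|^\gamma}\,dx .$$
If $\mu_n^{H^G}\to\mu_{0,0}$ in law for the vague topology on $(-2,2)$, then $\mu_n^H\to\mu_{\sigma,\kappa}$ in the same sense.

The hypothesis holds for $\beta=2$ and $\gamma<\sqrt2$ [BWW], and for $\beta=1$ and sufficiently small $\gamma$ [Ki]. In these ranges the conclusion is unconditional, and any larger Gaussian range transfers as well. We do not treat the spectral edge or give a rate in Theorem 1.

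### 1.4 Method

We use Lindeberg replacement as in [TV1, EYY] and loop equations as in [J]. There are two main steps.

Proposition 8 shows that changing a fourth moment acts on spectral observables through two explicit vector fields, even on the microscopic scale. On that scale the fields are translations.

Proposition 11 shows that translations have negligible effect. Its proof averages a loop equation over logarithmically many scales, in the spirit of the Mermin–Wagner argument.

A logarithmically large variance is also what drives fixed-energy universality in [BEYY]. A different route from loop equations to local universality is given in [BoH]. The form of $\Theta$ is the one suggested by the central limit theorem for smooth linear statistics [LP].

## 2. Notation and an a priori bound

Write $\langle B\rangle=n^{-1}\operatorname{tr}B$, $G(z)=(H-z)^{-1}$ and $g=\langle G\rangle$. Let $m$ be the Stieltjes transform of the semicircle law $\rho_{sc}$, so that $m^2+zm+1=0$, and put $\Delta=g-m$. The potential $U(z)=\int\log|z-x|\,\rho_{sc}(dx)$ is 1-Lipschitz and at least $-1/2$. It equals $E^2/4-1/2$ at $E\in[-2,2]$.

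Fix a compact interval $I'\subset(-2,2)$ containing $I$ in its interior. "W.o.p." means with probability at least $1-n^{-A}$ for every fixed $A$ and large $n$, uniformly in $\mathcal W_n$.

We use the local semicircle law ([EYY, BK]; see [HKR] for general diagonal variances). For fixed $\varepsilon'>0$, w.o.p. $\|H\|\le3$ and, for all $z=E+i\eta$ with $E\in I'$ and $n^{-1+\varepsilon'}\le\eta\le1$,
$$\max_{a,b}|G_{ab}-\delta_{ab}m|\le \frac{n^{\varepsilon'/4}}{\sqrt{n\eta}},\qquad |\Delta|\le \frac{n^{\varepsilon'}}{n\eta}.\tag{2.1}$$

Fix a small $\varepsilon>0$. Constants $C$ in exponents $n^{C\varepsilon}$ never depend on $\varepsilon$. Only finitely many occur, so all the $C\varepsilon$ can be made as small as needed. Since $|\partial_\eta G_{ab}|\le\max_c|G_{cc}|/\eta$, (2.1) gives, w.o.p.,
$$\max_{a,b}|G_{ab}(E+i\eta)|\le2+\frac{2n^{\varepsilon/4}}{n\eta}\qquad(E\in I',\ 0<\eta\le1).\tag{2.2}$$
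By the moment assumptions, w.o.p. we also have $|h_{ab}|\le n^{-1/2+\varepsilon}$ and $|\langle H\rangle|+|\langle H^2\rangle-1|\le n^{-1+\varepsilon}$.

Put $\eta_*=n^{-1-\varepsilon}$. For $\mathbf E=(E_j)$ and $z_j=E_j+i\eta$, define
$$P_\eta=\prod_j|\det(H-z_j)|^{\gamma_j}e^{-n\gamma_jU(E_j)},\qquad F_\eta=P_\eta\prod_j\Big(\frac{\det(H-z_j)}{|\det(H-z_j)|}\Big)^{e_j}.$$
Then $|F_\eta|=P_\eta$ increases with $\eta$, and $F_0$ is a deterministic multiple of $\Pi$.

Define gradients by $X'(H)[A]=\operatorname{tr}(A\nabla X)$, with $\nabla X$ symmetric if $\beta=1$. For $\eta>0$,
$$\nabla F_\eta=F_\eta\sum_z\alpha_zG(z),\qquad \alpha_{z_j}=\frac{\gamma_j+e_j}2,\quad \alpha_{\bar z_j}=\frac{\gamma_j-e_j}2,\tag{2.3}$$
where $z$ runs through the list $z_1,\bar z_1,\dots,z_k,\bar z_k$. The function $P_\eta$ is the case where all $e_j=0$.

Let $\mathsf e_{ab}$ be the matrix units, and let $R_a$ denote conjugation by $1-2\mathsf e_{aa}$.

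**Lemma 5.** For each integer $q\ge1$ there is $C$ such that $\mathbb E|\det(H-z)|^{2q}\le n^Ce^{2qnU(z)}$ for all $n\ge2$, $H\in\mathcal W_n$ and $|z|\le3$.

*Proof. Step 1: the Gaussian case.* Let $H_N^G$ be the Gaussian matrix of size $N$. The duality formula [BH, De] states that
$$\mathbb E\det(x-H_N^G)^{2q}=\mathbb E\prod_{j=1}^{2q}(x+iy_j)^N,$$
where $y\in\mathbb R^{2q}$ has density proportional to $e^{-N|y|^2/2}\prod_{i<j}(y_i-y_j)^{4/\beta}$. The normalizing constant is a constant times a power of $N$.

For $x\in[-2,2]$, shift every $y_j$ by $ix/2$. The Vandermonde factor is unchanged. With $v=x^2/4+y_j^2$,
$$\big|(x/2+iy_j)^Ne^{-N(y_j+ix/2)^2/2}\big|=e^{NU(x)}(ve^{1-v})^{N/2}\le e^{NU(x)}(ve^{1-v})^{1/2}.$$
Hence $\|\det(H^G_N-z)\|_{2q}\le(N+1)^Ce^{NU(z)}$ on $[-2,2]$. The function $\log\|\det(H_N^G-z)\|_{2q}-NU(z)$ is subharmonic off this segment and tends to $0$ at infinity. So the bound holds on all of $\mathbb C$.

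*Step 2: deterministic perturbations.* By scaling, a principal minor of $H^G-z$ of size $vn$ has $L^{2q}$ norm at most $n^Ce^{n\Lambda(v)}$, where $\Lambda(v)=v\int\log|\sqrt v\,x-z|\,\rho_{sc}(dx)$. This function is Lipschitz on $[1/2,1]$ and bounded above on $[0,1/2]$. Therefore $\Lambda(v)\le U(z)+C(1-v)$.

Let $A$ be deterministic, of the same symmetry type, with eigenvalues $a_i$. Diagonalize $A$, use the invariance of $H^G$, and expand in principal minors. This gives
$$\Psi(A):=\mathbb E|\det(H^G+A-z)|^{2q}\le n^Ce^{2qnU(z)}\prod_i(1+C|a_i|)^{2q}\le n^Ce^{2qnU(z)}e^{C\sum_{a,b}|A_{ab}|}.\tag{2.4}$$

*Step 3: general entries.* For each position $e=(a,b)$, $a\le b$, consider polynomials of degree at most $4q$ in the real coordinates of that entry. On them, $\Gamma_ef=\mathbb Ef(\cdot+h^G_e)$ is an invertible heat operator. Put $\ell_e(f)=\mathbb E(\Gamma_e^{-1}f)(h_e)$. By independence,
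$$\mathbb E|\det(H-z)|^{2q}=\Big(\bigotimes_e\ell_e\Big)\Psi .$$
We have $\ell_e(1)=1$. On a monomial of degree $d$, the value of $\ell_e$ is $O(n^{-d/2})$. It is zero for $d=1$, and also for $d=2$ if $a\ne b$.

Off the diagonal, split $\ell_e$ into evaluation at $0$, its odd-degree part, and its remaining even-degree part. On the diagonal, split it into evaluation at $0$ and a remainder. By polynomial interpolation, the odd part, even part and diagonal remainder are given by signed measures on the unit ball. Their total variations are $O(n^{-3/2})$, $O(n^{-2})$ and $O(n^{-1})$ respectively.

Expand the tensor product. Since $\Psi$ is invariant under every $R_a$, a term vanishes unless the positions carrying odd parts form a graph with all degrees even. Such a graph is an edge-disjoint union of cycles. By (2.4), the total is at most
$$n^Ce^{2qnU(z)}\,(1+C/n)^n\,(1+C/n^2)^{n^2}\exp\Big(\sum_{l=3}^nn^l(Cn^{-3/2})^l\Big).$$
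The last three factors are bounded. ∎

## 3. Replacing entries

Fix a constant $D$, whose value is chosen in Section 6. A *weight* is either $W=1$ or
$$W=W_K=P_{K/n}+n^{-D}\qquad(K\ge1\text{ fixed}).$$
Write $\mathcal N=\mathbb EW(H)$, $\mathcal N_K=\mathbb EW_K(H)$ and $O_*(a)=O(a\,n^{C\varepsilon}\mathcal N)$.

By Lemma 5 and Hölder's inequality, every moment of $W$ is polynomially bounded. Also $\mathcal N\ge n^{-D}$. So, for any quantity bounded by $(n+\|H\|)^CW$, the complement of a w.o.p. event contributes $O(n^{-A}\mathcal N)$ to its expectation, for every $A$. We use this without further comment.

Let $\mathcal D=\{z:\operatorname{Re}z\in I',\ \eta_*\le|\operatorname{Im}z|\le1\}$. Let $\Omega$ be the set of matrices with $\|H\|\le4$ and $|G_{ab}(z)|\le n^{2\varepsilon}$ for all $a,b$ and all $z\in\mathcal D$.

A smooth function $X(H)$ is *tame* if, for each $r\geq 0$ and large $n$, its partial derivatives of order $r$ in the real coordinates of $H$ are bounded by $n^{C_r\varepsilon}W$ on $\Omega$ and by $(n+\|H\|)^{C_r}W$ everywhere. Such bounds are always understood to be uniform in indices and parameters.

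For $X$ invariant under orthogonal ($\beta=1$) or unitary ($\beta=2$) conjugation, put
$$V_pX=\langle u_p(H)\nabla X\rangle .$$
Call such an $X$ *admissible* if, for $Z\in\{X,V_1X,V_2X\}$, both $Z$ and the entries of $H^j\nabla Z$, $0\le j\le4$, are tame.

To check these properties, call the entries of $H^j$ and of $n^{1-l}G(z)^l$, $z\in\mathcal D$, *atoms*. For $l\ge2$ and $\eta=|\operatorname{Im}z|$ we have $|(G^l)_{ab}|\le\eta^{1-l}\max_c|G_{cc}|$. So atoms are $O(n^{C\varepsilon})$ on $\Omega$. A partial derivative of an atom is a polynomial in atoms. Furthermore,
$$HG=1+zG,\qquad \nabla\langle n^{1-l}G^l\rangle=-l\,n^{-l}G^{l+1}.$$
Together with (2.3), this shows that $F_\eta$ and $P_\eta$ are admissible for $W_K$ when $\eta_*\le\eta\le K/n$. Multiplication by atoms preserves tameness.

For $a\ne b$, let $\bar\partial_{ab}$ be $\partial/\partial h_{ab}$ if $\beta=1$, and $\frac12(\partial/\partial\operatorname{Re}h_{ab}+i\,\partial/\partial\operatorname{Im}h_{ab})$ if $\beta=2$. "Making row $a$ Gaussian" means replacing that row and column by those of an independent $H^G$.

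**Lemma 6.** Let $X$ be tame and $a\neq b$.

(a) Making a bounded number of rows Gaussian changes $\mathbb EX$ by $O_*(n^{-1/2})$ and $\mathcal N$ by a factor $1+o(1)$.

(b) $\mathbb Eh_{ab}X=n^{-1}\mathbb E\bar\partial_{ab}X+O_*(n^{-3/2})$ and $\mathbb Eh_{aa}X=O_*(n^{-1})$.

(c) If $X$ is odd under both $R_a$ and $R_b$, then $\mathbb EX=O_*(n^{-1})$.

(d) For $w\in\mathcal D$, with $G=G(w)$ and $g=g(w)$,
$$\mathbb E\Big[X\Big(1+wg+g^2+\frac{2-\beta}{n}\langle G^2\rangle\Big)\Big]=\frac2{\beta n}\mathbb E\langle G\nabla X\rangle+O_*(n^{-1/2}).\tag{3.1}$$
For $H^G$, (3.1) holds without error for every nonreal $w$.

*Proof.* Let $A$ be the part of $H$ at one position and its transpose, and let $H^0=H-A$. These two matrices are independent. Use (2.2), the resolvent expansion and the identity $\det(H+B-z)=\det(H-z)\det(1+G(z)B)$. They show that w.o.p. the segment from $H^0$ to $H$ lies in $\Omega$ and $W\le2W(H)$ on it. On that segment we always have $W\le(n+\|H\|)^CW(H)$. Taylor's formula therefore gives
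$$\mathbb EX(H)=\sum_{r<p}\frac1{r!}\mathbb EX^{(r)}(H^0)[A,\dots,A]+O_*(n^{-p/2}).\tag{3.2}$$

In particular $\mathbb EX(H^0)=\mathbb EX(H)+O_*(n^{-1})$. This applies to $X=W$, so changing the law of one entry changes $\mathcal N$ by at most a bounded factor. By (3.2), such a change within $\mathcal W_n$ alters $\mathbb EX$ by $O_*(n^{-3/2})$ off the diagonal and by $O_*(n^{-1})$ on it. Summing over the entries of the rows, first for $W$ and then for $X$, proves (a). The same expansion with an extra factor $h_{ab}$ or $h_{aa}$ proves (b).

For (c), note that a tame function which is odd under $R_b$ has mean zero once row $b$ is Gaussian. By (a), its mean is $O_*(n^{-1/2})$. Now make row $a$ Gaussian one entry at a time. For $c\ne a,b$, the third derivatives of $X$ in $h_{ac}$ are still odd under $R_b$. So by (3.2) with $p=4$, replacing $h_{ac}$ costs $O_*(n^{-2})$. The other two entries cost $O_*(n^{-1})$. At the end the mean is zero.

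For (d), apply (b) to each term of $X(1+wg)=n^{-1}\sum_{a,b}h_{ab}G_{ba}X$. Use
$$\bar\partial_{ab}X=\tfrac2\beta(\nabla X)_{ab},\qquad \bar\partial_{ab}G_{ba}=-G_{aa}G_{bb}-(2-\beta)G_{ba}^2.$$
The terms with $a=b$ contribute $O_*(n^{-1})$. For $H^G$, Gaussian integration by parts is exact, including on the diagonal. ∎

## 4. Comparison with only two matching moments

Fix $a\ne b$. For tame $Z$, let $[\![Z]\!]$ be the formal Taylor series in $(x,y)$ of $\mathbb EZ(H+x\mathsf e_{aa}+y\mathsf e_{bb})$. Write $\approx$ when the coefficients of total degree at most 3 agree up to $O_*(n^{-1/2})$.

**Lemma 7.** If $X$ is admissible and $Z\in\{X,V_1X,V_2X\}$, then
$$\partial_x[\![Z]\!]\approx\sum_{p=1}^4x^{p-1}[\![V_pZ]\!],\qquad \partial_y[\![Z]\!]\approx\sum_{p=1}^4y^{p-1}[\![V_pZ]\!].$$

*Proof.* Let $B(H)$ be a matrix function with tame entries such that $B(OHO^*)=OB(H)O^*$ for all orthogonal, respectively unitary, $O$. Apply Lemma 6(b) to the Taylor coefficients of $(HB)_{aa}=\sum_ch_{ac}B_{ca}$. This gives
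$$[\![(HB)_{aa}]\!]-x[\![B_{aa}]\!]\approx\frac1n\sum_{c\ne a,b}[\![\bar\partial_{ac}B_{ca}]\!].\tag{4.1}$$

Fix $c\neq a,b$, and suppose first that rows $a$ and $c$ are Gaussian. Let $S=\omega\mathsf e_{ac}-\bar\omega\mathsf e_{ca}$, where $\omega=1$ or, if $\beta=2$, also $\omega=i$. The law of $H$ is invariant under conjugation by $e^{tS}$. With $A=x\mathsf e_{aa}+y\mathsf e_{bb}$, it follows that
$$\mathbb EB(H+e^{tS}Ae^{-tS})=e^{tS}\,\mathbb EB(H+A)\,e^{-tS}.$$
Differentiate at $t=0$ and take the $(c,a)$ entry. Since $[S,A]=-x(\omega\mathsf e_{ac}+\bar\omega\mathsf e_{ca})$, we get
$$x\,\mathbb EB_{ca}'(H+A)[\omega\mathsf e_{ac}+\bar\omega\mathsf e_{ca}]=\bar\omega\,\mathbb E(B_{aa}-B_{cc})(H+A).$$
For both values of $\beta$ this yields $x[\![\bar\partial_{ac}B_{ca}]\!]=[\![B_{aa}-B_{cc}]\!]$.

By Lemma 6(a), the last identity holds with $\approx$ for every $H\in\mathcal W_n$. Average it over $c$ and use (4.1):
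$$(1+x^2)[\![B_{aa}]\!]-x[\![(HB)_{aa}]\!]\approx[\![\langle B\rangle]\!].$$
Apply this to $B_p=u_p(H)\nabla Z$, multiply by $x^{p-1}$, and sum over $1\le p\le4$. Since $HB_p=B_{p+1}+B_{p-1}$ and $B_0=0$, the left side telescopes, modulo $x^4$, to $[\![(\nabla Z)_{aa}]\!]=\partial_x[\![Z]\!]$. The second identity follows by exchanging $a$ and $b$. ∎

**Proposition 8.** Let $X$ be admissible, and let $H,H'\in\mathcal W_n$ differ only in the law of one entry. If that entry is $h_{ab}$ with $a\ne b$, then
$$\mathbb EX(H')-\mathbb EX(H)=\tfrac12\big(\mathbb E|h'_{ab}|^4-\mathbb E|h_{ab}|^4\big)\,\mathbb E(V_2^2+V_4)X(H)+O_*(n^{-5/2}).$$
If it is $h_{aa}$, then
$$\mathbb EX(H')-\mathbb EX(H)=\tfrac12\big(\mathbb E(h'_{aa})^2-\mathbb Eh_{aa}^2\big)\,\mathbb E(V_1^2+V_2)X(H)+O_*(n^{-3/2}).$$

*Proof.* Lemma 7 gives $\mathbb E\,\partial^2X/\partial h_{aa}^2=\mathbb E(V_1^2+V_2)X+O_*(n^{-1/2})$. The diagonal case now follows from (3.2) with $p=3$.

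Off the diagonal, use (3.2) with $p=5$. The terms of order at most two agree for $H$ and $H'$. In the other terms we may replace $H^0$ by $H$ in the expected derivatives, which changes them by $O_*(n^{-1})$. Third derivatives of $X$ in $h_{ab}$ are odd under $R_a$ and $R_b$. By Lemma 6(c), the third-order terms are therefore $O_*(n^{-5/2})$.

For the fourth-order terms put $f_Z(x)=[\![Z]\!](x,-x)$. Lemma 7 gives $f_Z'\approx2xf_{V_2Z}+2x^3f_{V_4Z}$. Using this for $Z=X$ and $Z=V_2X$, we find that the coefficient of $x^4$ in $f_X$ is
$$\tfrac12\mathbb E(V_2^2+V_4)X+O_*(n^{-1/2}).$$
For $|\omega|=1$ (real if $\beta=1$), the matrix $A_\omega=\omega\mathsf e_{ab}+\bar\omega\mathsf e_{ba}$ is conjugate to $\mathsf e_{aa}-\mathsf e_{bb}$ within the $(a,b)$ plane. So, when rows $a$ and $b$ are Gaussian, that coefficient equals $\frac1{4!}\mathbb EX^{(4)}(H)[A_\omega,\dots,A_\omega]$. By Lemma 6(a) the two agree up to $O_*(n^{-1/2})$ in general. Integrating over the independent entry finishes the proof. ∎

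## 5. Microscopic translation invariance

Let $\tau=1/(15k^2)$. Consider the $k^2$ disjoint intervals $(d,n^{3\tau}d]$ with $d=n^{-1+3l\tau}$, $0\le l<k^2$. One of them contains none of the distances $|E_i-E_j|$; fix that $d$. For large $n$, the relation $|E_i-E_j|\le d$ partitions the indices into *clusters* $J$. Distinct clusters are more than $n^{3\tau}d$ apart, and $n^{3\tau}d\le n^{-4/5}$. Choose one energy $E_J$ from each cluster.

For $s=(s_J)$ with $|s_J|\le1$, put $E_j(s)=E_j+s_J/n$ for $j\in J$. In this section $F_\eta$, $P_\eta$, $z_j$ and the weights are taken at $\mathbf E(s)$. All estimates are uniform in $s$, $\mathbf E\in I^k$ and $H\in\mathcal W_n$.

Write $z\in J$ for the points $z_j,\bar z_j$ with $j\in J$, and $\partial_J=\partial/\partial s_J$. Then
$$\partial_JF_\eta=-F_\eta S_J,\qquad S_J=\sum_{z\in J}\alpha_z\big(g(z)+\tfrac12\operatorname{Re}z\big).\tag{5.1}$$

Fix $J$. Put $r=\sqrt{4-E_J^2}$, $y_1=n^\tau d$, $y_2=n^{2\tau}d$, $\ell=\log(y_2/y_1)=\tau\log n$, and
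$$Y=\frac{\beta r}{2\ell}\int_{y_1}^{y_2}n\operatorname{Re}\Delta(E_J+iy)\,dy .$$
Since $n\nabla g=-G^2=i\partial_yG$, we have
$$\nabla Y=\frac{\beta r}{2\ell}\big(\operatorname{Im}G(E_J+iy_1)-\operatorname{Im}G(E_J+iy_2)\big),\qquad\text{so}\quad\langle|\nabla Y|\rangle\le \frac C\ell\quad\text{w.o.p.}\tag{5.2}$$
Below, $\psi$ is a fixed smooth function that is bounded together with all its derivatives. Multiplication by $\psi(Y)$ preserves tameness.

**Lemma 9.** For $F=F_\eta$ or $P_\eta$ with $\eta_*\le\eta\le K/n$,
$$\mathbb E[F\psi(Y)Y]=\mathbb E[F\psi(Y)S_J]+o(\mathcal N_K).$$

*Proof.* Apply (3.1) to $X=F\psi(Y)$ at $w=E_J\pm iy$, $y\in[y_1,y_2]$, and multiply by $ny$. Since $ny\le n^{1/5}$, the error is $o(\mathcal N_K)$.

We have $1+wg+g^2=(w+2m)\Delta+\Delta^2$ and $m(w)=(-E_J\pm ir)/2+O(y)$. Use (2.1), the bound $ny\ge n^\tau$, and Cauchy's estimate for $\langle G^2\rangle=m'+\Delta'$. The left side becomes
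$$\pm ir\,ny\,\mathbb E[X\Delta(w)]+o(\mathcal N_K).$$

On the right side, the term containing $\psi'(Y)$ is $O(\mathcal N_K/\ell)$, by (5.2) and $\|G(w)\|\le1/y$. The other terms come from (2.3). For them, w.o.p.,
$$y\langle G(w)G(z)\rangle=y\,\frac{g(w)-g(z)}{w-z}=\pm i\,\mathbf 1_{z\in J}\Big(g(z)+\frac{\operatorname{Re}z}2\mp\frac{ir}2\Big)+O(n^{-\tau/2}).$$
Here we used $|z-E_J|=O(n^{-\tau}y)$ for $z\in J$, and $|z-w|\ge n^\tau y/2$ otherwise. Therefore
$$\frac{\beta r}2\,ny\,\mathbb E[X\Delta(E_J\pm iy)]=\mathbb E\Big[X\Big(S_J\mp\frac{ir}2\sum_{j\in J}\gamma_j\Big)\Big]+o(\mathcal N_K).$$
Average over the two signs and integrate against the probability measure $dy/(\ell y)$ on $[y_1,y_2]$. ∎

We next use the loop equation at distance $K/n$ from the real axis. For $z=E+i\eta$ with $E\in I'$ and $\eta>0$, set
$$Q(z)=\overline{\Delta(z)}\big/\big(g(z)-1/m(z)\big).$$
Since $\operatorname{Im}(-1/m)=\eta+\operatorname{Im}m\ge c$, we have $|g-1/m|\ge c(1+|g|)$. Hence $Q$ and its derivatives in $g,\bar g$ are bounded. Using $1+zg+g^2=(g-m)(g-1/m)$ and $\langle|G|^2\rangle=\operatorname{Im}g/\eta$, we obtain
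$$Q\,(1+zg+g^2)=|\Delta|^2,\qquad \frac1n|\langle G\nabla Q\rangle|\le\frac{C\operatorname{Im}g}{(n\eta)^2}.\tag{5.3}$$

**Lemma 10.** There are constants $K_0$ and $C$ such that the following hold for every fixed $K\ge K_0$, with $P=P_{K/n}$ and $z_j=E_j(s)+iK/n$.

(a) If $\psi\ge0$, then $\mathbb E\big[P\psi(Y)\sum_j|\Delta(z_j)|^2\big]\le\frac CK\mathbb E[P\psi(Y)]+o(\mathcal N_K)$. The constant $C$ does not depend on $K$ or $\psi$.

(b) $\mathcal N_K\le C_K\mathcal N_1$.

(c) If $\mathbb EP\ge n^{-D}$, then $\mathbb EP\le C_K\int_0^1\mathbb EP_0(\mathbf E(s)+u/n)\,du$, where all energies are shifted by $u/n$.

*Proof.* (a) Apply (3.1) at $w=z_j$ to $X=P\psi(Y)Q(z_j)$. For $z\in\{z_l,\bar z_l\}$, Cauchy–Schwarz gives
$$n^{-1}|\langle G(z_j)G(z)\rangle|\le(\operatorname{Im}g(z_j)+\operatorname{Im}g(z_l))/K.$$
The term with $\psi'(Y)$ is $o(\mathcal N_K)$ by (5.2). With (5.3), this yields
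$$\mathbb E\big[P\psi(Y)|\Delta(z_j)|^2\big]\le\frac CK\,\mathbb E\Big[P\psi(Y)\Big(1+\sum_l|\Delta(z_l)|^2\Big)\Big]+o(\mathcal N_K).$$
Sum over $j$. For large $K$ the terms $|\Delta(z_l)|^2$ can be absorbed into the left side.

(b), (c) Part (b) is trivial if $\mathbb EP<n^{-D}$, so assume $\mathbb EP\ge n^{-D}$. Let $\mathbb Q$ be the probability measure with density $P/\mathbb EP$. Part (a) with $\psi=1$ gives $\mathbb E_{\mathbb Q}|g(z_j)|\le C$.

For real $x$, both functions
$$\log\frac{|x-i|}{|x-iK|}\qquad\text{and}\qquad\int_0^1\log\frac{|x-u|}{|x-iK|}\,du+\frac12\operatorname{Re}\frac1{x-iK}$$
are continuous and $O(x^{-2})$ at infinity. So both are bounded in modulus by $C_K\operatorname{Im}(x-iK)^{-1}$. Sum over $x=n(\lambda-E_j(s))$, with $\lambda$ running through the eigenvalues of $H$. Since $\sum(x-iK)^{-1}=g(z_j)$, both
$$\log\frac{P_{1/n}}P\qquad\text{and}\qquad\int_0^1\log\frac{P_0(\mathbf E(s)+u/n)}P\,du$$
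are at least $-C_K(1+\sum_j|g(z_j)|)$. Jensen's inequality under $\mathbb Q$ and under $\mathbb Q\otimes du$ proves (b) and (c). ∎

**Proposition 11.** For $F\in\{F_{\eta_*},P_{\eta_*},P_{1/n}\}$,
$$\mathbb EF(s)=\mathbb EF(0)+o(\mathcal N_1(0)).$$
In particular $\mathcal N_1(s)=(1+o(1))\mathcal N_1(0)$.

*Proof.* Fix $\delta>0$. Choose $0\le\psi\le1$ equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. For $P=P_{K/n}$ we have
$$S_J=\sum_{j\in J}\gamma_j\operatorname{Re}\Delta(z_j)+O(K/n).$$
Use Lemma 9, Lemma 10(a) and $|S_J|\le\delta/4+S_J^2/\delta$. For $K=K(\delta)$ large enough, they give
$$\mathbb E[P\psi(Y)Y]\le\frac\delta2\,\mathbb E[P\psi(Y)]+o(\mathcal N_K)\le\frac12\,\mathbb E[P\psi(Y)Y]+o(\mathcal N_K).$$
Thus $\mathbb E[P\psi(Y)Y]=o(\mathcal N_K)$. The same argument applies to $-Y$.

Since $P_{1/n}\le P$, Lemma 10(b) now gives $\mathbb E[P_{1/n}|Y|]\le(2\delta+o(1))\mathcal N_1$. As $\delta$ was arbitrary,
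$$\mathbb E[P_{1/n}|Y|]=o(\mathcal N_1).$$
By (5.1) and Lemma 9 with $\psi=1$ and $K=1$, it follows that $\partial_J\mathbb EF(s)=o(\mathcal N_1(s))$ for every $J$. Integrate this first for $F=P_{1/n}$, which controls $\mathcal N_1(s)$, and then for the other two choices. ∎

## 6. Proof of Theorem 1

**Step 1: the action of $V_p$.** Let $F=F(s)$ be $F_{\eta_*}$ or $P_{1/n}$. Define the constant-coefficient operators
$$\mathcal A_p=-t_p-\sum_Ju_p(E_J)\,\partial_J .$$
We claim that w.o.p., simultaneously for all $\mathbf E$ and $s$,
$$V_pF=\mathcal A_pF+O(n^{-1/2})|F|\quad(p=1,2,4),\qquad V_p^2F=\mathcal A_p^2F+O(n^{-1/2})|F|\quad(p=1,2).\tag{6.1}$$

By (2.3), $V_pF=F\Xi_p$ with $\Xi_p=\sum_z\alpha_z\langle u_p(H)G(z)\rangle$. We have $u_1=1$, $u_2=x$, $u_3=x^2-1$ and $u_4=x^3-2x$. The estimates on $\langle H\rangle$ and $\langle H^2\rangle$ therefore give
$$\langle u_p(H)G(z)\rangle=u_p(z)g(z)+u_{p-1}(z)+O(n^{-1+\varepsilon}).$$
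Also $|z-E_J|\le n^{-4/5}$ for $z\in J$, and $u_{p-1}(E)-Eu_p(E)/2=-T_p(E)$. Hence
$$\Xi_p=-t_p+\sum_Ju_p(E_J)S_J+O(n^{-4/5+C\varepsilon}).$$
With (5.1), this proves the first formula in (6.1). The second follows from $V_p^2F=F(\Xi_p^2+V_p\Xi_p)$ and
$$V_p\Xi_p=-\sum_z\alpha_zu_p(z)^2\,\frac{\langle G(z)^2\rangle}n+O(n^{-1+C\varepsilon})=-\sum_Ju_p(E_J)^2\partial_JS_J+O(n^{-4/5+C\varepsilon}).$$

**Step 2: replacing all entries.** Let $\chi$ be a smooth probability density supported in $(-1,1)$, and put
$$\widetilde F=\int F(s)\prod_J\chi(s_J)\,ds_J.$$
Insert (6.1) and integrate by parts in $s$. By Proposition 11, $\mathbb EF(s)$ is constant up to $o(\mathcal N_1)$. The derivatives of $\chi$ have integral zero. Consequently
$$\mathbb E(V_2^2+V_4)\widetilde F=(t_2^2-t_4)\,\mathbb E\widetilde F+o(\mathcal N_1),\qquad \mathbb E(V_1^2+V_2)\widetilde F=(t_1^2-t_2)\,\mathbb E\widetilde F+o(\mathcal N_1),$$
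uniformly in $\mathcal W_n$.

Pass from $H_0=H^G$ to $H$ through matrices $H_i\in\mathcal W_n$, replacing one entry at a time. Put $a_i=\mathbb E\widetilde F(H_i)$. Apply Proposition 8 to each $F(s)$ and integrate in $s$:
$$a_i=(1+b_i)a_{i-1}+o(w_i)\,\mathcal N_1(H_{i-1}).$$
Here $w_i=n^{-2}$ for an off-diagonal step and $w_i=n^{-1}$ for a diagonal step. The coefficients satisfy $|b_i|\le Cw_i$ and $\sum b_i=\Theta$, and $\sum w_i\le2$.

Take first $F=P_{1/n}$. Then $\mathcal N_1(H_i)=(1+o(1))(a_i+n^{-D})$, so the recursion gives $\mathcal N_1(H_i)\le C\mathcal N_1(H^G)$ for all $i$. Now take $F=F_{\eta_*}$, and use $\prod(1+b_i)=e^\Theta+o(1)$ and Proposition 11. We obtain
$$\mathbb EF_{\eta_*}(H)=e^\Theta\,\mathbb EF_{\eta_*}(H^G)+o(\mathcal N_1(H^G)),\qquad \mathcal N_1(H)\le C\mathcal N_1(H^G).\tag{6.2}$$

**Step 3: removing the regularization.** Let $\eta'=n^{-1-\varepsilon/2}$. Suppose some eigenvalue is within $\eta'$ of some $E_j$. Comparing the factors one by one gives
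$$|F_0|\le|F_{\eta_*}|\le(2n^{-\varepsilon/2})^{\gamma_j}P_{1/n}.$$
Otherwise, for all $j$ and $0\le\eta\le\eta_*$,
$$|g(E_j+i\eta)-g(E_j+i\eta')|\le\sqrt2\,\operatorname{Im}g(E_j+i\eta').$$
By (2.2), w.o.p. this implies $|g(E_j+i\eta)|\le Cn^{3\varepsilon/4}$. Integrating $\partial_\eta\log F_\eta$ over $[0,\eta_*]$ gives $F_0=F_{\eta_*}(1+O(n^{-\varepsilon/4}))$. Together the two cases show that
$$\mathbb E|F_0-F_{\eta_*}|=o(\mathcal N_1),\tag{6.3}$$
and likewise with $P$ in place of $F$.

**Step 4: a Gaussian lower bound.** In this step $H=H^G$, so (3.1) is exact. Let $z=E+i\eta$ with $E\in I'$. Taking $X=Q(z)$ and using (5.3) gives
$$\mathbb E|\Delta|^2\le C(n\eta)^{-1}(1+\mathbb E|\Delta|^2)\qquad(n\eta\ge1).$$
So $\mathbb E|\Delta|^2\le C/(n\eta)$ when $n\eta\ge K_1$, a large constant. Taking $X=1$ and using $|z+2m|\ge c$ then gives $|\mathbb E\Delta|\le C/(n\eta)$ in the same range. This last bound extends to $1\le n\eta\le K_1$ for $\mathbb E\operatorname{Im}\Delta$, because $\eta\operatorname{Im}g$ increases with $\eta$.

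Put $\phi(\eta)=\mathbb E\log|\det(H^G-z)|-nU(z)$. Then $\phi'=n\,\mathbb E\operatorname{Im}\Delta=O(1/\eta)$ for $\eta\ge1/n$. Also $\phi(n)\ge-C$, since $|\det(H^G-E-in)|\ge n^n$. Hence $\phi(1/n)\ge-C\log n$. By Jensen's inequality, $\mathbb EP_{1/n}(H^G)\ge n^{-D}$ for some $D$ depending only on $I'$ and the $\gamma_j$. This argument did not involve the weights, and we use this $D$ in their definition.

Now Lemma 10(c), (6.3) and Proposition 11 give
$$\mathcal N_1\le2\,\mathbb EP_{K_0/n}\le C\int_0^1\mathbb EP_0(\mathbf E+u/n)\,du=C\,\mathbb EP_0(\mathbf E)+o(\mathcal N_1).$$
Thus, for the Gaussian ensemble and uniformly in $|u|\le1$,
$$\mathcal N_1(H^G)\le C\,\mathbb EP_0(\mathbf E),\qquad \mathbb EP_0(\mathbf E+u/n)=(1+o(1))\,\mathbb EP_0(\mathbf E).\tag{6.4}$$
Theorem 1 follows from (6.2), (6.3) and (6.4). ∎

## 7. Proof of Theorem 4

Take $k=1$, $\gamma_1=\gamma$ and $e_1=0$, and write $x$ for the energy. With $c_p=-\gamma T_p$,
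$$\Theta(x)=\frac\sigma2(c_1^2+c_2)+\frac\kappa4(c_2^2+c_4).$$
Fix $f=\varphi^2$ with real $\varphi\in C_c^\infty(-2,2)$, and choose $I$ containing its support. Define
$$Z_n(x)=\int\chi(u)\,\mathbb EP_0(x+u/n;H^G)\,du,\qquad \nu(dx)=\frac{P_{\eta_*}(x;H)}{Z_n(x)}\,dx .$$
By (6.4), $Z_n\sim\mathbb EP_0(\cdot\,;H^G)$ and $n^{-j}Z_n^{(j)}=o(Z_n)$ for $j=1,2$, uniformly on $I$. By (6.2)–(6.4) and Theorem 1, $\mathbb E\nu(I)\le C$ throughout $\mathcal W_n$, and
$$\mathbb E\big|\nu(f)-\mu_n^H(fe^\Theta)\big|\to0.\tag{7.1}$$

**An equation for the Laplace functional.** For $\theta=(\theta_1,\theta_2,\theta_4)\in\mathbb R^3$, put
$$f_\theta=fe^{\theta_1c_1+\theta_2c_2+\theta_4c_4},\qquad X_\theta=e^{-\nu(f_\theta)}.$$
The function $X_\theta$ is admissible for the weight $1$. Indeed, each quantity to be bounded is a sum of terms equal to $X_\theta$ times a product of integrals, against $f_\theta\,d\nu$, of polynomials in atoms and their averages. These obey the required bounds because $t^je^{-t}$ is bounded for $t\ge0$. For the same reason, each $\theta$-derivative of $X_\theta$ is bounded uniformly in $n$, $\theta$ and $H$.

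Insert (6.1) into $\nu(f_\theta)$, with $\partial_J=n^{-1}\partial_x$, and integrate by parts in $x$. W.o.p., and locally uniformly in $\theta$,
$$V_p\nu(f_\theta)=\nu(c_pf_\theta)+o(\nu(f_\theta))+O(n^{-1}\nu(|\varphi|))\qquad(p=1,2,4),$$
$$V_p^2\nu(f_\theta)=\nu(c_p^2f_\theta)+o(\nu(f_\theta))+O(n^{-1}\nu(I))\qquad(p=1,2).$$
We have $\nu(|\varphi|)^2\le C\nu(f_\theta)\nu(I)$ and $\mathbb E\nu(I)\le C$. So the chain rule gives, for the same values of $p$ and uniformly in $\mathcal W_n$,
$$\mathbb EV_pX_\theta=\partial_{\theta_p}\mathbb EX_\theta+o(1),\qquad \mathbb EV_p^2X_\theta=\partial_{\theta_p}^2\mathbb EX_\theta+o(1).$$

Starting from $H^G$, replace the diagonal entries by those of $H$ at equally spaced times in $[0,1]$. Then replace the off-diagonal entries at equally spaced times in $[1,2]$. Let $v_n(t,\theta)$ be the expectation of $X_\theta$ at time $t$. Proposition 8 gives
$$v_n(t)=v_n(0)+\int_0^t\mathcal L_{t'}v_n(t')\,dt'+o(1),\qquad \mathcal L_t=\begin{cases}\frac\sigma2(\partial_{\theta_1}^2+\partial_{\theta_2}),&t<1,\\[2pt] \frac\kappa4(\partial_{\theta_2}^2+\partial_{\theta_4}),&t>1.\end{cases}$$
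By Arzelà–Ascoli, every subsequence has a further subsequence that converges locally uniformly, with all $\theta$-derivatives, to a bounded solution of $\partial_tv=\mathcal L_tv$. By the hypothesis and (7.1) for $H^G$, its initial value is $\mathbb Ee^{-\mu_{0,0}(f_\theta)}$.

Bounded solutions are unique, whatever the signs of $\sigma$ and $\kappa$. To see this, pair the difference of two solutions with functions whose Fourier transforms lie in $C_c^\infty(\mathbb R^3)$. The adjoint equation can be solved within this class in both time directions, and the class is dense in $L^1$.

**Identifying the solution.** Put $w(\sigma,\kappa,\theta)=\mathbb E\exp(-\mu_{\sigma,\kappa}(f_\theta e^\Theta))$. The terms $\sigma c_1^2/2$ and $\kappa c_2^2/4$ of $\Theta$ cancel the dependence on $\sigma,\kappa$ of the normalization of the chaos. Hence
$$w=\mathbb E\,w_0\Big(\theta_1+\sqrt{\tfrac2\beta+\sigma}\,\xi_1,\ \ \theta_2+\tfrac\sigma2+\sqrt{\tfrac1\beta+\tfrac\kappa2}\,\xi_2,\ \ \theta_4+\tfrac\kappa4\Big),$$
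where $w_0$ does not depend on $\sigma,\kappa$ and has bounded derivatives of all orders. The two variances are $n\mathbb Eh_{11}^2$ and $(n^2\mathbb E|h_{12}|^4-1)/2$, so they are nonnegative. It follows that
$$\partial_\sigma w=\tfrac12(\partial_{\theta_1}^2+\partial_{\theta_2})w,\qquad \partial_\kappa w=\tfrac14(\partial_{\theta_2}^2+\partial_{\theta_4})w.$$
So $w$, taken along the path $(0,0)\to(\sigma,0)\to(\sigma,\kappa)$, is the unique solution above.

Setting $t=2$ and $\theta=0$, and using (7.1), we get
$$\mathbb Ee^{-\mu_n^H(fe^\Theta)}\to\mathbb Ee^{-\mu_{\sigma,\kappa}(fe^\Theta)}.$$
Every nonnegative continuous compactly supported function is a uniform limit of functions $fe^\Theta$ supported in a common compact set. Both measures have Lebesgue measure as their mean. Hence the Laplace functionals converge for all such functions, which proves the theorem. ∎

## References

- [BBM] G. Ben Arous, P. Bourgade, B. McKenna, *Exponential growth of random determinants beyond invariance*, arXiv:2105.05000.
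- [BEYY] P. Bourgade, L. Erdős, H.-T. Yau, J. Yin, *Fixed energy universality for generalized Wigner matrices*, Comm. Pure Appl. Math. 69 (2016).
- [BH] E. Brézin, S. Hikami, *Characteristic polynomials of random matrices*, Comm. Math. Phys. 214 (2000); *Characteristic polynomials of real symmetric random matrices*, ibid. 223 (2001).
- [BK] F. Benaych-Georges, A. Knowles, *Lectures on the local semicircle law for Wigner matrices*, arXiv:1601.04055.
- [BLP] D. Beck, Z. Lv, A. Potechin, *On the second moment of the determinant of random symmetric, Wigner, and Hermitian matrices*, arXiv:2409.14620.
- [BLZ] P. Bourgade, P. Lopatto, O. Zeitouni, *Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices*, arXiv:2312.13335.
- [BM] P. Bourgade, K. Mody, *Gaussian fluctuations of the determinant of Wigner matrices*, arXiv:1811.06815.
- [BoH] P. Bourgade, J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.
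- [BS] A. Borodin, E. Strahov, *Averages of characteristic polynomials in random matrix theory*, Comm. Pure Appl. Math. 59 (2006).
- [BT] C. Bayer, J. Teichmann, *The proof of Tchakaloff's theorem*, Proc. Amer. Math. Soc. 134 (2006).
- [BWW] N. Berestycki, C. Webb, M. D. Wong, *Random Hermitian matrices and Gaussian multiplicative chaos*, arXiv:1701.03289.
- [CFLW] T. Claeys, B. Fahs, G. Lambert, C. Webb, *How much can the eigenvalues of a random Hermitian matrix fluctuate?*, Duke Math. J. 170 (2021).
- [CL] G. Cipolloni, B. Landon, *Gaussian multiplicative chaos for i.i.d. matrices*, arXiv:2605.29962.
- [De] P. Desrosiers, *Duality in random matrix ensembles for all β*, Nuclear Phys. B 817 (2009).
- [EYY] L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).
- [GK] F. Götze, H. Kösters, *On the second-order correlation function of the characteristic polynomial of a Hermitian Wigner matrix*, arXiv:0803.0926.
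- [HKR] Y. He, A. Knowles, R. Rosenthal, *Isotropic self-consistent equations for mean-field random matrices*, Probab. Theory Related Fields 171 (2018).
- [J] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).
- [Ke] A. Keles, *Non-intersecting Brownian motions and Gaussian multiplicative chaos*, arXiv:2508.11505.
- [Ki] P. Kivimae, *Gaussian multiplicative chaos for Gaussian orthogonal and symplectic ensembles*, arXiv:2012.09969.
- [Ko] H. Kösters, *On the second-order correlation function of the characteristic polynomial of a real symmetric Wigner matrix*, arXiv:0803.0932.
- [Kr] I. Krasovsky, *Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant*, Duke Math. J. 139 (2007).
- [LP] A. Lytova, L. Pastur, *Central limit theorem for linear eigenvalue statistics of random matrices with independent entries*, Ann. Probab. 37 (2009).
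- [S] T. Shcherbina, *On the correlation function of the characteristic polynomials of the hermitian Wigner ensemble*, arXiv:1006.2536.
- [TV1] T. Tao, V. Vu, *Random matrices: universality of local eigenvalue statistics*, Acta Math. 206 (2011).
- [TV2] T. Tao, V. Vu, *A central limit theorem for the determinant of a Wigner matrix*, arXiv:1111.6300.
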